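\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Consecutive $p$-rational real quadratic fields]
{Long runs of consecutive $p$-rational real quadratic fields for every large prime $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chattopadhyay, Laxmi and Saikia asked whether, for each $k$, infinitely many
primes $p$ admit $k$ consecutive $p$-rational real quadratic fields.
We show, unconditionally and with an explicit bound, that every sufficiently
large prime does. In fact, if $\varepsilon>0$ and $p$ is large, then there is
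a positive integer $d<p^2$ such that the fields
\[
\mathbb{Q}(\sqrt{d+1}),\quad \mathbb{Q}(\sqrt{d+2}),\quad\dots,\quad
\mathbb{Q}(\sqrt{d+k}),\qquad
k=\left\lfloor\left(\tfrac13-\varepsilon\right)\log p\right\rfloor,
\]
are all $p$-rational.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:1}

The letter $p$ always denotes a prime with $p\geq5$.
A number field $K$ is called \emph{$p$-rational} if the Galois group of its maximal
pro-$p$ extension unramified outside $p$ is a free pro-$p$ group \cite{MN}.
By a criterion of Greenberg \cite[\S4]{Gr}, a real quadratic field $K$ is
$p$-rational if and only if it has both of the properties below:
\begin{enumerate}
\item[$(R_1)$] the class number $h_K$ is not divisible by $p$,
\item[$(R_2)$] the fundamental unit of $K$ is not a $p$th power in the completions
of $K$ at the primes above $p$.
\end{enumerate}

\begin{example}\label{exa:five}
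For $p\geq7$, the field $\mathbb{Q}(\sqrt5)$ is $p$-rational exactly when $p$
is not a Wall--Sun--Sun prime. Thus $(R_2)$ is a condition of Wieferich type, and
it is hard to verify for a field chosen independently of $p$.
\end{example}

\begin{example}\label{exa:BM}
The fields $\mathbb{Q}(\sqrt{p(p\pm2)})$ and $\mathbb{Q}(\sqrt{p^2-4})$ are
$p$-rational, as was shown by Benmerieme and Movahhedi \cite{BM}.
Here the units are explicit functions of $p$, and the class numbers are small
enough to be compared with $p$.
\end{example}

Iizuka \cite{Ii} conjectured that there are arbitrarily long runs of consecutive
quadratic fields $\mathbb{Q}(\sqrt{d+1}),\dots,\mathbb{Q}(\sqrt{d+k})$ whose class
numbers are divisible by a given prime. By analogy, Chattopadhyay, Laxmi and Saikia
\cite{CLS} asked whether, for each $k$, there are infinitely many $p$ for which some
$k$ consecutive real, or imaginary, quadratic fields are all $p$-rational.
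They settled the imaginary case, where there is no condition on units.
In the real case they obtained $k=2$, by showing that
$\mathbb{Q}(\sqrt{p^2+1})$ and $\mathbb{Q}(\sqrt{p^2+2})$ are both $p$-rational for
infinitely many $p$. We settle the real case for all $k$, and we replace
``infinitely many $p$'' by ``all sufficiently large $p$''.

For a positive integer $k$, put
\begin{equation}\label{def:M}
M_k:=\lcm(1,2,\dots,k).
\end{equation}

\begin{thm}\label{thm:1}
Let $k$ and $N$ be positive integers with $N\leq p/(15M_k)$.
Then, for all but at most $32kp^{1/3}N^{1/2}$ of the integers $n=1,2,\dots,N$,
the $k$ fields
\begin{equation}\label{fields}
\mathbb{Q}\left(\sqrt{M_k^2n^2+j}\,\right)\qquad(j=1,2,\dots,k)
\end{equation}
are distinct $p$-rational real quadratic fields.
\end{thm}

The question of \cite{CLS} is answered by the first of the two corollaries below.

\begin{cor}\label{cor:1}
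Let $k\geq1$. For every prime $p>(31000\,k^2M_k)^3$, there is a positive integer
$d<p^2$ such that $\mathbb{Q}(\sqrt{d+1}),\dots,\mathbb{Q}(\sqrt{d+k})$ are distinct
$p$-rational real quadratic fields.
\end{cor}

To deduce this, take $N:=\lfloor p/(15M_k)\rfloor$ in Theorem~\ref{thm:1}. Then
\[
N\geq\frac{p}{30M_k}>1024k^2p^{2/3},
\]
so that $32kp^{1/3}N^{1/2}<N$. Hence some $n\leq N$ is not exceptional, and
$d:=M_k^2n^2$ has the required property. Since $\log M_k\sim k$ by the prime number
theorem, we also obtain the following.

\begin{cor}\label{cor:2}
Let $0<\varepsilon<1/3$. Every prime $p$ that is sufficiently large in terms of
$\varepsilon$ admits a run of $\lfloor(1/3-\varepsilon)\log p\rfloor$ consecutive
$p$-rational real quadratic fields.
\end{cor}

\begin{example}\label{exa:k1}
For $k=1$, Theorem~\ref{thm:1} shows that $\mathbb{Q}(\sqrt{n^2+1})$ is $p$-rational
for all but $O(p^{5/6})$ of the positive integers $n\leq p/15$.
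\end{example}

\begin{remark}\label{rmk1}
For each fixed $p$, the existence of infinitely many $p$-rational real quadratic
fields follows from work of Byeon \cite{By}, which builds on that of Ono \cite{On}.
Their method uses modular forms of half-integral weight and produces one field at a
time. Simultaneous $p$-rationality is also the subject of Greenberg's conjecture
\cite{Gr} that there are $p$-rational multiquadratic fields of arbitrarily large
degree; see \cite{BM,Ko} for results in small degree. We do not prove that
conjecture, nor do we obtain arbitrarily long runs for one fixed prime $p$.
\end{remark}

The fields \eqref{fields} have explicit units of Richaud--Degert type.
Families of this shape were used by Cherubini, Fazzari, Granville, Kala and Yatsyna
\cite{CFGKY} to find consecutive fields with large class numbers.
Our restriction on $N$ guarantees $(R_1)$. However, it confines $M_kn$ to an
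interval of length less than $p$, whereas $(R_2)$ is a condition modulo $p^2$.
In Section~\ref{sec:2}, we show that two failures of $(R_2)$ at a given distance
produce a root of an explicit polynomial over $\mathbb{F}_p$, and we bound the number
of roots by Stepanov's method. Theorem~\ref{thm:1} is then proved in
Section~\ref{sec:3} by averaging over the distance.

The passage from a congruence modulo $p^2$ to a polynomial modulo $p$, and the shape
of the auxiliary polynomial, are modelled on Heath-Brown's work on Heilbronn's
exponential sum \cite{HB}; see also Mit'kin \cite{Mi}. They treat the truncated
logarithm. Our polynomial is instead a truncated integral of an irrational algebraic
function. To show that the auxiliary polynomial does not vanish, we use a resultant
argument of a kind familiar from transcendence theory (cf.\ \cite{BrM}).

\section{Some properties of the polynomials $T_j(X)$}\label{sec:2}

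For a positive integer $j$ not divisible by $p$, define
\begin{align}
T_j(X)&:=\frac{(X+\sqrt{X^2+j})^p+(X-\sqrt{X^2+j})^p}{2}\label{def:T}\\
&\phantom{:}=\sum_{i=0}^{(p-1)/2}\binom{p}{2i}X^{p-2i}(X^2+j)^i.\nonumber
\end{align}
This is a polynomial of degree $p$ with integer coefficients, and
\begin{equation}\label{Tmodp}
T_j(X)\equiv X^p\pmod p.
\end{equation}
Differentiating the first line of \eqref{def:T} gives
\begin{equation}\label{Tprime}
\frac1pT_j'(X)=\sum_{i=0}^{(p-1)/2}\binom{p}{2i+1}X^{p-2i-1}(X^2+j)^i
\equiv(X^2+j)^{(p-1)/2}\pmod p.
\end{equation}
We also fix an integer $\gamma_j$ with $2\gamma_j\equiv1+j^{p-1}\pmod{p^2}$.
Since $p^2$ divides $(1-j^{p-1})^2$, we have
\begin{equation}\label{gamma}
\gamma_j\equiv1\pmod p,\qquad\gamma_j^2\equiv j^{p-1}\pmod{p^2}.
\end{equation}

\subsection{The congruence modulo $p^2$}\label{subsec2.1}

\begin{lemma}\label{lem:1}
Let $x$ and $j$ be positive integers with $j\mid x$, $x\leq p/15$ and
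$p\nmid x^2+j$. Then $K:=\mathbb{Q}(\sqrt{x^2+j})$ is a real quadratic field,
and it is $p$-rational unless
\begin{equation}\label{cong}
T_j(x)\equiv\gamma_jx\pmod{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $j\leq x<p$. Hence $p\nmid jx$, and $x^2<x^2+j<(x+1)^2$ shows that $K$ is a
real quadratic field. Its discriminant $D$ satisfies $5\leq D\leq8x^2$ and
$p\nmid D$.

We first verify $(R_1)$. Let $\chi$ be the character of $K$, and let
$\varepsilon_K>1$ be the fundamental unit. Partial summation gives
$L(1,\chi)\leq2+\log D$, and $\varepsilon_K\geq(1+\sqrt D)/2\geq D^{1/4}$.
By the class number formula,
\[
h_K=\frac{\sqrt D\,L(1,\chi)}{2\log\varepsilon_K}
\leq\sqrt D\left(2+\frac4{\log D}\right)\leq5\sqrt D<15x\leq p.
\]

Now suppose that $(R_2)$ fails at a prime $\mathfrak p$ above $p$. As $p$ is odd,
every unit of $K$ is then a $p$th power in $K_{\mathfrak p}$. Put
\[
\rho:=x+\sqrt{x^2+j},\qquad\overline\rho:=x-\sqrt{x^2+j},\qquad\eta:=\rho^2/j.
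\]
From $\rho\overline\rho=-j$ we get $\eta^{-1}=\overline\rho^{\,2}/j$, and therefore
\begin{equation}\label{traces}
\eta+\eta^{-1}=2+\frac{4x^2}{j},\qquad
\eta^p+\eta^{-p}=2+\frac{4T_j(x)^2}{j^p}.
\end{equation}
Since $j\mid x$, the first identity shows that $\eta$ is a unit of $K$.

The extension $K_{\mathfrak p}/\mathbb{Q}_p$ is unramified, so each unit of
$K_{\mathfrak p}$ has the form $\zeta(1+pw)$, where $\zeta$ is a root of unity of order
prime to $p$ and $w$ is integral. Being a $p$th power, $\eta$ is thus congruent modulo
$p^2$ to such a root of unity. The Frobenius automorphism $\varphi$ of
$K_{\mathfrak p}/\mathbb{Q}_p$ raises these roots of unity to the $p$th power, whence
$\eta^p\equiv\varphi(\eta)\pmod{p^2}$. As $\eta+\eta^{-1}$ is rational, it follows that
\[
\eta^p+\eta^{-p}\equiv\eta+\eta^{-1}\pmod{p^2}.
\]
By \eqref{traces} and \eqref{gamma}, this means that
\[
(T_j(x)-\gamma_jx)(T_j(x)+\gamma_jx)\equiv0\pmod{p^2}.
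\]
By \eqref{Tmodp} and \eqref{gamma}, the second factor is congruent to $2x$ modulo $p$,
so it is prime to $p$. This proves \eqref{cong}.
\end{proof}

The congruence \eqref{cong} depends on $x$ modulo $p^2$. The difference of two such
congruences, on the other hand, is a polynomial condition modulo $p$.

\begin{lemma}\label{lem:2}
Let $j$ and $s$ be positive integers not divisible by $p$. There is a polynomial
$\Phi\in\mathbb{F}_p[X]$ of degree less than $p$, with
\begin{equation}\label{Phiprime}
\Phi'(X)=\left((X+s)^2+j\right)^{(p-1)/2}-\left(X^2+j\right)^{(p-1)/2},
\end{equation}
such that $\Phi(x)=0$ in $\mathbb{F}_p$ whenever the integers $x$ and $x+s$ both
satisfy \eqref{cong}.
\end{lemma}

\begin{proof}
By \eqref{Tmodp} and \eqref{gamma}, we have
$T_j(X+s)-T_j(X)\equiv s^p\equiv\gamma_js\pmod p$ in $\mathbb{Z}[X]$. Hence
\[
\frac{T_j(X+s)-T_j(X)-\gamma_js}{p}
\]
has integer coefficients, and its degree is less than $p$. Let $\Phi$ be its reduction
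modulo $p$. Then \eqref{Phiprime} follows from \eqref{Tprime}. If $x$ and $x+s$ satisfy
\eqref{cong}, then the numerator is divisible by $p^2$ at $X=x$, so that $\Phi(x)=0$.
\end{proof}

\subsection{The roots of $\Phi$ in $\mathbb{F}_p$}\label{subsec2.2}

In this subsection, $u,v\in\mathbb{F}_p[X]$ are two distinct monic quadratic
polynomials, neither of which has a double root, and $\Phi\in\mathbb{F}_p[X]$ is any
polynomial with
\begin{equation}\label{hyp}
\deg\Phi<p,\qquad\Phi'=v^{(p-1)/2}-u^{(p-1)/2}.
\end{equation}
The polynomial of Lemma~\ref{lem:2} is of this kind, with $u=X^2+j$ and
$v=(X+s)^2+j$.

Since $p\geq5$, we can fix $x_0\in\mathbb{F}_p$ with $u(x_0)v(x_0)\neq0$.
Put $t:=X-x_0$, let $\mathbb{F}$ be an algebraic closure of $\mathbb{F}_p$, and write
$\ord$ for the $t$-adic valuation on $\mathbb{F}((t))$.

\begin{lemma}\label{lem:3}
Let $A$ and $B$ be positive integers with $18AB<p$. If $P\in\mathbb{F}[X,Y]$ is
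nonzero, with $\deg_XP\leq A$ and $\deg_YP\leq B$, then
\[
\ord P(X,\Phi(X))<p.
\]
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in1+t\mathbb{F}[[t]]$ be defined by
\[
\alpha^2=\frac{u(x_0)}{u},\qquad\beta^2=\frac{v(x_0)}{v},
\]
and put $E:=\mathbb{F}(X,\alpha,\beta)\subset\mathbb{F}((t))$.
None of $u$, $v$, $uv$ is a square in $\mathbb{F}(X)$, so $E$ is a separable extension
of $\mathbb{F}(X)$ of degree $4$. With $e_1:=u(x_0)^{(p-1)/2}=\pm1$, we have
\[
u^{(p-1)/2}=e_1\alpha^{1-p}\equiv e_1\alpha\pmod{t^p},
\]
because $\alpha^p\equiv1\pmod{t^p}$. In the same way,
$v^{(p-1)/2}\equiv e_2\beta\pmod{t^p}$ with $e_2=\pm1$. Thus
\begin{equation}\label{omega}
\Phi'\equiv\omega\pmod{t^p},\qquad\omega:=e_2\beta-e_1\alpha\in E.
\end{equation}
We argue in three steps. Recall that $d/dX$ extends uniquely to every separable
algebraic extension of $\mathbb{F}(X)$.

\vspace{0.2cm}

\noindent
{\it First step}. We show that there is no element $y$, algebraic over $E$ of degree
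$m<p$, with $y'=\omega$. Such an element would be separable over $E$, and
$z:=m^{-1}\operatorname{Tr}_{E(y)/E}(y)$ would be an element of $E$ with $z'=\omega$.

Since $u$ and $v$ are monic quadratics and $[E:\mathbb{F}(X)]=4$, there are four
embeddings of $E$ into $\mathbb{F}((X^{-1}))$ over $\mathbb{F}(X)$. They are given by
\[
\alpha\mapsto\pm\sqrt{u(x_0)}\,X^{-1}+O(X^{-2}),\qquad
\beta\mapsto\pm\sqrt{v(x_0)}\,X^{-1}+O(X^{-2}),
\]
with independent signs, and they commute with $d/dX$. As $p$ is odd, the signs can be
chosen so that $X^{-1}$ has a nonzero coefficient in the image of $\omega$.
But the derivative of a Laurent series has no term in $X^{-1}$, a contradiction.

\vspace{0.2cm}

\noindent
{\it Second step}. Suppose that $P$ is irreducible, of degree $a$ in $X$ and $b<p$
in $Y$. We show that
\begin{equation}\label{irred}
\mu:=\min\{\ord P(X,\Phi),\,p\}\leq8(a+1)b+1.
\end{equation}
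If $b=0$, then $P$ is a linear polynomial in $X$ and this is clear. Let $b\geq1$, and put
\[
P^*:=\frac{\partial P}{\partial X}+\omega\frac{\partial P}{\partial Y}
\in\mathbb{F}[X,\omega][Y].
\]
By \eqref{omega}, the value of $P^*$ at $Y=\Phi$ is congruent modulo $t^p$ to the
derivative of $P(X,\Phi)$. Hence this value has order at least $\mu-1$.

Let $R\in\mathbb{F}[X,\omega]$ be the resultant of $P$ and $P^*$ with respect to $Y$,
both being regarded as polynomials of formal degree $b$. It lies in the ideal of
$\mathbb{F}[X,\omega][Y]$ generated by $P$ and $P^*$. Substituting $Y=\Phi$, we find that
\begin{equation}\label{ordR}
\ord R\geq\mu-1.
\end{equation}

Suppose that $R=0$. Since $P$ has exact degree $b$ in $Y$, the polynomials $P$ and $P^*$
then have a common root $y$, algebraic over $E$ of degree at most $b$.
Being irreducible over $\mathbb{F}(X)$ of degree $b<p$, the polynomial $P$ is separable,
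so $(\partial P/\partial Y)(X,y)\neq0$. Differentiating $P(X,y)=0$ and comparing with
$P^*(y)=0$ gives $y'=\omega$, which contradicts the first step. Therefore $R\neq0$.

The Sylvester determinant expresses $R$ as a polynomial of degree at most $2ab$ in $X$
and at most $b$ in $\omega$. In the function field $E$, each of $X$, $\alpha$, $\beta$ has
exactly four poles, counted with multiplicity. So $\omega$ has at most eight poles, and
$R$ has at most $8ab+8b$. A nonzero function has as many zeros as poles, and $\ord$
restricts to a normalized valuation of $E$. Hence $\ord R\leq8(a+1)b$, and
\eqref{irred} follows from \eqref{ordR}.

\vspace{0.2cm}

\noindent
{\it Third step}. In general, write $P$ as a constant times a product of irreducible
polynomials $P_i$, of degrees $a_i$ in $X$ and $b_i$ in $Y$. There are at most $A+B$
factors, and
\[
\sum_i\left(8(a_i+1)b_i+1\right)\leq8(A+1)B+A+B\leq18AB<p.
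\]
In particular each summand is less than $p$, so that \eqref{irred} bounds
$\ord P_i(X,\Phi)$ itself. Adding these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:4}
A polynomial $\Phi$ satisfying \eqref{hyp} has at most $200p^{2/3}$ roots
in $\mathbb{F}_p$.
\end{lemma}

\begin{proof}
We may assume that $p>216$, the assertion being trivial otherwise. Put
\[
B:=\lfloor p^{1/3}/3\rfloor\geq2,\qquad A:=B^2,\qquad L:=\lfloor B^2/3\rfloor.
\]
Then
\begin{equation}\label{param}
18AB<p,\qquad B^2/4\leq L<p,\qquad
L(A+B+4L)\leq\frac79B^4+\frac13B^3<AB^2.
\end{equation}
For signs $e,e'\in\{\pm1\}$, let $\mathcal{S}(e,e')$ be the set of $x\in\mathbb{F}_p$ with
\[
\Phi(x)=0,\qquad u(x)^{(p-1)/2}=e,\qquad v(x)^{(p-1)/2}=e'.
\]
Every root of $\Phi$ in $\mathbb{F}_p$ lies in one of these four sets, apart from at most
four roots of $uv$. We fix $e$ and $e'$, and construct a nonzero polynomial that vanishes
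to order at least $L$ on $\mathcal{S}(e,e')$.

Let $\Delta$ be the derivation of the polynomial ring $\mathbb{F}_p[X,Y,Z,U,V]$ given by
\begin{gather*}
\Delta X=uv,\qquad\Delta Y=uv(V-U),\qquad\Delta Z=0,\\
\Delta U=\frac{p-1}2u'vU,\qquad\Delta V=\frac{p-1}2uv'V.
\end{gather*}
It raises the degree in $X$ by at most $4$ and does not raise the degree in $Z$.
Define two $\mathbb{F}_p[X]$-algebra homomorphisms from this ring to $\mathbb{F}_p[X]$ by
\begin{align*}
\pi&:(Y,Z,U,V)\mapsto\left(\Phi,\ t^p,\ u^{(p-1)/2},\ v^{(p-1)/2}\right),\\
\sigma&:(Y,Z,U,V)\mapsto(0,\ t,\ e,\ e').
\end{align*}
Checking on the five generators and using \eqref{hyp}, we see that every $G$ satisfies
\begin{equation}\label{compat}
\pi(\Delta G)=uv\frac{d}{dX}\pi(G),\qquad
\pi(G)(x)=\sigma(G)(x)\quad(x\in\mathcal{S}(e,e')).
\end{equation}

Now consider
\[
G:=\sum_{i=0}^{B-1}P_i(X,Y)Z^i,\qquad\deg_XP_i<A,\quad\deg_YP_i<B,
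\]
whose $AB^2$ coefficients in $\mathbb{F}_p$ are to be determined. For $0\leq m<L$, the
polynomial $\sigma(\Delta^mG)$ has degree less than $A+B+4L$. Hence the conditions
\begin{equation}\label{system}
\sigma(\Delta^mG)=0\qquad(m=0,1,\dots,L-1)
\end{equation}
amount to at most $L(A+B+4L)$ homogeneous linear equations. By \eqref{param}, they have a
solution $G\neq0$. Put $\Psi:=\pi(G)$, so that
\[
\deg\Psi\leq A+2(B-1)p\leq2Bp.
\]
If $i$ is the least index with $P_i\neq0$, then
\[
\Psi\equiv t^{pi}P_i(X,\Phi)\pmod{t^{p(i+1)}},
\]
and Lemma~\ref{lem:3} shows that $\Psi\neq0$.

Let $x\in\mathcal{S}(e,e')$. By \eqref{compat} and \eqref{system}, the polynomial
$(uv\,d/dX)^m\Psi$ vanishes at $x$ for every $m<L$. If the expansion of $\Psi$ at $x$
began with a term $c(X-x)^m$, where $c\neq0$ and $m<L$, then this polynomial would take
the value $c\,m!\,(u(x)v(x))^m$ at $x$. That value is nonzero, since $m<p$.
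Hence $\Psi$ vanishes to order at least $L$ at $x$, and
\[
|\mathcal{S}(e,e')|\leq\frac{2Bp}{L}\leq\frac{8p}{B}\leq48p^{2/3},
\]
where we used $B\geq p^{1/3}/6$. The number of roots of $\Phi$ in $\mathbb{F}_p$ is
therefore at most $192p^{2/3}+4\leq200p^{2/3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

Lemmas~\ref{lem:2} and \ref{lem:4} limit the number of pairs of solutions of
\eqref{cong} at any given distance. This forces the solutions to be sparse in
arithmetic progressions of length less than $p$.

\begin{prop}\label{prop:1}
Let $j$, $M$ and $N$ be positive integers with $p\nmid jM$ and $N<p$. Then the
congruence \eqref{cong} holds with $x=Mn$ for at most $30p^{1/3}N^{1/2}$ of the integers
$n=1,2,\dots,N$.
\end{prop}

\begin{proof}
Let $n_1<n_2<\dots<n_r$ be these integers, and put $H:=200p^{2/3}$.
If $N<H$, then $r\leq N\leq\sqrt{HN}$, and there is nothing more to prove.

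Suppose that $N\geq H$. Let $g$ be an integer with $1\leq g<N$. The numbers $Mn_i$ are
distinct modulo $p$, so Lemmas~\ref{lem:2} and \ref{lem:4}, applied with $s=Mg$, show
that $n_{i+1}-n_i=g$ for at most $H$ indices $i$. Hence at most $\sqrt{HN}$ of the
differences $n_{i+1}-n_i$ are less than or equal to $\sqrt{N/H}$. Since all the
differences add up to less than $N$, at most $\sqrt{HN}$ of them exceed $\sqrt{N/H}$.
Consequently
\[
r\leq1+2\sqrt{HN}\leq30p^{1/3}N^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $1\leq n\leq N$ and $x:=M_kn$. Then $k\leq M_k\leq x\leq p/15$, and by \eqref{def:M}
the integer $x$ is divisible by each of $j=1,2,\dots,k$. As $x^2<x^2+j<(x+1)^2$, all the
fields \eqref{fields} are real quadratic.

They are also distinct. Otherwise we could write $x^2+i=fa^2$ and $x^2+j=fb^2$, with
$1\leq i<j\leq k$ and positive integers $f$, $a$, $b$. Then $b\geq a+1$, and so
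\[
k>j-i\geq f(2a+1)>a\sqrt f>x\geq k,
\]
which is absurd.

Now fix $j$ with $1\leq j\leq k$. By Lemma~\ref{lem:1}, the field
$\mathbb{Q}(\sqrt{x^2+j})$ is $p$-rational unless $p\mid x^2+j$ or \eqref{cong} holds.
The first alternative occurs for at most two values of $n$, since the numbers $M_kn$ are
distinct modulo $p$. By Proposition~\ref{prop:1}, the second occurs for at most
$30p^{1/3}N^{1/2}$ values of $n$. Summing over $j$, we find that the number of
$n\leq N$ for which one of the fields \eqref{fields} fails to be $p$-rational is at most
\[
k\left(2+30p^{1/3}N^{1/2}\right)\leq32kp^{1/3}N^{1/2},
\]
as required.
\end{proof}

\end{document}
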